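# Quadratic Gorenstein algebras of regularity three: codimension at most seven, and smooth cubics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every quadratic Gorenstein algebra of regularity three and codimension at most seven is Koszul, over any field. In characteristic zero this completes the classification of the pairs (codimension, regularity) for which quadratic Gorenstein algebras are always Koszul. We also prove, in characteristic zero and in any number $n\ge 3$ of variables, that the apolar algebra of a smooth cubic is Koszul if and only if the cubic is not a direct sum. The same argument proves the conjecture of Bricalli, Favale and Pirola that the Hessian of a smooth cubic which is not a direct sum is irreducible and normal.

## 1. Introduction

Let $R=S/I$ be a standard graded algebra over a field $k$, where $S$ is a polynomial ring and $I$ contains no linear forms. The algebra $R$ is *quadratic* if $I$ is generated by quadrics. It is *Koszul* if $k$ has a linear free resolution over $R$. Quadratic canonical rings of curves are Koszul [VF, Po]. This led Conca, Rossi and Valla [CRV, Question 6.10] to ask whether every quadratic Gorenstein algebra of regularity three is Koszul.

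### Previous results

Write $c$ for the codimension and $r$ for the regularity of a quadratic Gorenstein algebra. One always has $r\le c$, with equality exactly for complete intersections, which are Koszul.

* The algebra is Koszul if $r=2$ [CRV], if $r=3$ and $c\le5$ [CRV, Ca], or if $c=r+1$ [MSS2].
* In characteristic zero, Mastroeni, Schenck and Stillman found non-Koszul examples for $r=3$, $c\ge9$ [MSS1], and for $r\ge4$, $c\ge r+2$ [MSS2]. McCullough and Seceleanu found one for $r=3$, $c=8$ [MS].
* The apolar algebra of a *generic* cubic in at least three variables is Koszul [CRV].

The cases $(c,r)=(6,3)$ and $(7,3)$ were left open in [MSS2].

A cubic form is a *direct sum*, or of *Thom–Sebastiani type*, if in suitable coordinates it is a sum of two forms in disjoint nonempty sets of variables. Extending work of B. Segre on cubic surfaces, Bricalli, Favale and Pirola [BFP2] proved that a smooth cubic in $3\le n\le 6$ variables has an irreducible normal Hessian unless it is a direct sum. They conjectured that this holds for all $n\geq 3$. The conjecture is restated in [Br].

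### New results

**Theorem A.** *Over any field, every quadratic Gorenstein algebra $R=S/I$ of regularity three and codimension at most seven is Koszul. If $R$ is Artinian and $Q$ is the quotient of $S$ by a regular sequence of $\dim S$ quadrics in $I$, then $\operatorname{reg}_Q R\le1$.*

Together with the results above, this gives the complete classification.

**Corollary.** *Let $\operatorname{char}k=0$ and $2\le r\le c$. Every quadratic Gorenstein $k$-algebra of codimension $c$ and regularity $r$ is Koszul if and only if*
$$r=2,\qquad\text{or}\qquad c\le r+1,\qquad\text{or}\qquad r=3\ \text{ and }\ c\le7 .$$

The second theorem has no restriction on the codimension. For a cubic form $f$, the apolar algebra $R_f$ is the ring of constant-coefficient differential operators modulo those that annihilate $f$.

**Theorem B.** *Let $k$ be algebraically closed of characteristic zero, and let $f$ be a smooth cubic form in $n\ge3$ variables. The following are equivalent.*

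1. *$f$ is not a direct sum.*
2. *The Hessian hypersurface $\det(\partial_i\partial_jf)=0$ in $\mathbb P^{n-1}$ is irreducible and normal.*
3. *There are $x,y\in(R_f)_1$ with $xy=0$ and $\dim x(R_f)_1=\dim y(R_f)_1=n-1$.*
4. *$R_f$ is Koszul.*
5. *$R_f$ is quadratic.*

Thus the question of Conca, Rossi and Valla has a positive answer for all smooth cubics, and the conjecture of Bricalli, Favale and Pirola is true.

The two theorems need different methods. The determinant of a symmetric $3\times3$ matrix is a singular cubic in six variables whose apolar algebra is Koszul but fails (3) [Co, §3].

For Theorem A we reduce Koszulness to the rank of one matrix over a division algebra, and then compare independent copies of its kernel. The argument is modelled on the theory of spaces of matrices of bounded rank [Fl, EH].

For Theorem B we study the variety of pairs with $xy=0$, as in [AR, BFP1, BFP2]. We regard its generic points as idempotents of a nonassociative algebra; compare [KT]. Three nonzero orthogonal idempotents force either a direct sum decomposition or a component of the Hessian of degree greater than $n$.

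## 2. A criterion for Koszulness

Koszulness is unaffected by field extension and by factoring out a regular sequence of linear forms [CDR]. So in Sections 2 and 3 we assume that $k$ is infinite and that $R=S/I$ is quadratic, Artinian and Gorenstein, with Hilbert function $(1,n,n,1)$ and $n\ge3$.

Put $V=R_1=S_1$, and fix dual bases $v_a$ of $V$ and $\xi_a$ of $V^*$. The pairing $R_1\times R_2\to R_3\cong k$ is perfect. In particular, no nonzero element of $V$ annihilates $V$.

The following observation is known; compare [BBKT].

**Lemma 2.1.** *If $\theta\in\operatorname{End}V$ satisfies $\theta(v)w=v\theta(w)$ in $R$ for all $v,w\in V$, then $\theta$ is a scalar. Moreover, $\dim vV\ge2$ for every nonzero $v\in V$.*

*Proof.* The trilinear form $\theta(v)ww'\in R_3$ is symmetric, so it defines a functional on $S_3$. This functional vanishes on $S_1I_2=I_3$. Hence it equals $\lambda vww'$ for some $\lambda\in k$, and duality gives $\theta=\lambda$.

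If $vV$ were one-dimensional, we could write $vw=\xi(w)z$ with $0\ne\xi\in V^*$ and $z\in R_2$. The nonscalar map $\theta(w)=\xi(w)v$ would then satisfy the hypothesis. ∎

Choose a regular sequence $q_1,\dots,q_n\in I_2$, and put $Q=S/(q_1,\dots,q_n)$. The $q_i$ are quadratic forms on $V^*$. Let $C$ be the Clifford algebra over $k[t]=k[t_1,\dots,t_n]$ generated by $V^*$, with relations
$$\xi^2=\sum_i q_i(\xi)\,t_i\qquad(\xi\in V^*).$$
Grade $C$ by $\deg\xi=1$ and $\deg t_i=2$. It is free of rank $2^n$ over $k[t]$, on the ordered squarefree monomials in the $\xi_a$. It has an anti-involution $\dagger$ that fixes $V^*$ and $k[t]$.

The next lemma is also known (compare [BEH, SZ]). We include a proof valid in every characteristic.

**Lemma 2.2.** *The algebra $C$ is the quadratic dual $Q^!$, and $D=C\otimes_{k[t]}k(t)$ is a division algebra.*

*Proof.* The relations of $Q^!$ are the tensors $\sum_s c_s\,\eta_s\otimes\eta_s$, with $\eta_s\in V^*$, such that $\sum_sc_sq_i(\eta_s)=0$ for all $i$. These relations hold in $C$. Also $t_i\in C_1C_1$, because the $q_i$ are linearly independent. So $Q^!$ surjects onto $C$.

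The algebra $Q$ is Koszul with Hilbert series $(1+z)^n$. Hence $Q^!$ has global dimension $n$ and Hilbert series $(1-z)^{-n}$. This is also the Hilbert series of $C$, so $Q^!=C$.

Since $C$ is Noetherian, every finitely generated graded $C$-module has a finite resolution by finitely generated free modules. Its rank over $k[t]$ is therefore divisible by $2^n$. If $a\in C$ is nonzero and homogeneous, then $aC$ has positive rank, hence rank $2^n$. So left multiplication by $a$ is injective. It follows that $C$ is a domain. Then $D$ is a finite-dimensional domain over $k(t)$, and so a division algebra. ∎

In the ordinary tensor product of algebras $R\otimes_kC$, put $p=\sum_av_a\otimes\xi_a$. Then $p^2=\sum_iq_i\otimes t_i=0$.

**Proposition 2.3.** *Suppose that left multiplication $p:R_1\otimes D\to R_2\otimes D$ has a one-dimensional kernel, as a map of right $D$-vector spaces. Then $\operatorname{reg}_QR\le1$, and $R$ is Koszul.*

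*Proof.* Consider the complex
$$0\to R_0\otimes C\xrightarrow{\,p\,}R_1\otimes C\xrightarrow{\,p\,}R_2\otimes C\xrightarrow{\,p\,}R_3\otimes C\to0 .\tag{2.1}$$
Tensor the Koszul resolution $Q\otimes(C_\bullet)^*$ of $k$ with $R$, take the graded $k$-dual, and use $R^*\cong R(3)$. The result is (2.1); the left and right conventions are interchanged by $\dagger$. Thus $\operatorname{Tor}^Q_i(R,k)_{i+j}$ is dual to the cohomology of (2.1) at $R_{3-j}\otimes C_i$.

The complex is exact at $R_0\otimes C$ because $C$ is a domain. Suppose $\psi\in R_1\otimes C$ and $p\psi=0$. By hypothesis $\psi=pd$ for some $d\in D$. Then $C_1d\subset C$, so $t_id\in C$ for all $i$. Since $C$ is free over $k[t]$ and $n\ge2$, this gives $d\in C$. So the complex is exact at $R_1\otimes C$.

Hence $\operatorname{Tor}^Q_i(R,k)_{i+j}=0$ for $j\ge2$, that is, $\operatorname{reg}_QR\le1$. A quotient of a Koszul algebra that has regularity at most one over it is Koszul [CDR; PP, Chapter 2, §5]. ∎

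## 3. Proof of Theorem A

Let $\kappa\ge1$ be the dimension of the kernel in Proposition 2.3. We must show that $\kappa=1$ when $n\le7$.

### 3.1. Independent copies

For each $j\ge1$, take copies $\xi^{(j)}$ and $t_i^{(j)}$ of the generators of $C$. For a finite set $J$ of indices, let $D_J$ be the Clifford algebra over $k(t_i^{(j)}:j\in J)$ of the orthogonal sum of the forms $\sum_it_i^{(j)}q_i$, $j\in J$. Generators $\xi$ with different superscripts anticommute.

Lemma 2.2 applies to the complete intersection $Q^{\otimes J}$, so $D_J$ is a division algebra. Let $\mathbb D=\bigcup_JD_J$. Permutations of the indices act on $\mathbb D$ by automorphisms. The monomial bases give two facts:

* $D_J\cap D_{J'}=k$ when $J$ and $J'$ are disjoint.
* For $j\notin J$, the $\xi_a^{(j)}$ are left and right linearly independent over $D_J$.

Put $\mathbb V=V\otimes\mathbb D$. Subspaces of $\mathbb V$ and their dimensions always refer to the right $\mathbb D$-structure. Let $p_j=\sum_av_a\otimes\xi_a^{(j)}$. In $R\otimes\mathbb D$ we have $p_j^2=0$ and $p_ip_j=-p_jp_i$. Let $P$ be the $k$-span of the $p_j$. For $p\in P$, put
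$$K(p)=\{\psi\in\mathbb V:p\psi=0\},\qquad K_j=K(p_j).$$
Note that $p_j\in K_j$.

We use the following **substitution principle**. Suppose $p=\sum s_jp_j\ne0$. The rules
$$\xi^{(1)}\mapsto\sum_j s_j\xi^{(j)},\qquad t_i^{(1)}\mapsto\sum_j s_j^2t_i^{(j)}$$
define an embedding $D_{\{1\}}\to\mathbb D$ that carries $p_1$ to $p$. Likewise, if $p,p'\in P$ are nonzero and involve disjoint sets of indices, there is an embedding $D_{\{1,2\}}\to\mathbb D$ that carries $(p_1,p_2)$ to $(p,p')$. Embeddings of division rings preserve ranks of matrices. Hence, for each $k$-subspace $U\subset V$, the rank of $p$ on $U\otimes\mathbb D$ is the same for all nonzero $p\in P$. In particular, $\dim K(p)=\kappa$.

**Lemma 3.1.**

(a) *A subspace of $\mathbb V$ stable under all permutations of the indices has the form $U\otimes\mathbb D$ with $U\subset V$.*

(b) *A proper subspace spanned by vectors in $V\otimes D_J$ contains no $p_j$ with $j\notin J$. In particular, the $p_j$ span $\mathbb V$.*

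(c) *$\bigcap_jK_j=0$.*

(d) *Let $U\subset V$, and let $p,p'\in P$ with $p\ne0$. If $\psi\in U\otimes\mathbb D$ and $p\psi=0$, then $p'\psi\in p(U\otimes\mathbb D)$.*

*Proof.* (a) The entries of the reduced echelon basis are fixed by all permutations. So they lie in $D_J\cap D_{J'}=k$ for some disjoint $J,J'$.

(b) Such a subspace satisfies a nontrivial linear equation with coefficients in $D_J$. The coordinates of $p_j$ satisfy no such equation.

(c) Let $\psi\in V\otimes D_J$ lie in $K_j$, where $j\notin J$. Then $\sum_a\xi_a^{(j)}(v_a\psi)=0$. Hence $v_a\psi=0$ for all $a$, and so $\psi=0$.

(d) This is Flanders's argument. Choose $\psi_1,\dots,\psi_\rho\in U\otimes\mathbb D$ such that the $p\psi_i$ form a basis of $p(U\otimes\mathbb D)$. For $0\ne s\in k$, the vectors
$$(p+sp')\psi_1,\ \dots,\ (p+sp')\psi_\rho,\ p'\psi$$
lie in $(p+sp')(U\otimes\mathbb D)$, which has dimension at most $\rho$.

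If the assertion failed, these vectors would be independent at $s=0$. A suitable linear map would then send them to the columns of a square matrix $1+sM$. Eigenvectors for distinct central eigenvalues are independent, so $1+sM$ is invertible for all but finitely many $s\in k$. This is a contradiction. ∎

Gorenstein duality gives the following estimate.

**Lemma 3.2.** *Let $E$ be the sum of the spaces $K(p)$ over all nonzero $p\in kp_1+kp_2$. Then $\dim E-\kappa\le(n-\kappa)/2$.*

*Proof.* Extend the Clifford anti-involution $\dagger$ of $\mathbb D$ to $R\otimes\mathbb D$ by fixing $R$. It fixes $P$ pointwise. The formula
$$h(\psi,\chi)=\psi^\dagger p_1\chi\in R_3\otimes\mathbb D\cong\mathbb D$$
defines a Hermitian form on $\mathbb V$. By Gorenstein duality, its radical is $K_1$.

Let $\psi\in K(p)$ and $\chi\in K(p')$, with $p,p'\in kp_1+kp_2$ nonzero. Then $\psi^\dagger p=0$ and $p'\chi=0$. If $p$ and $p'$ are independent, then $p_1$ is a combination of them, so $h(\psi,\chi)=0$. If they are proportional, then $p_1\chi\in p\mathbb V$ by Lemma 3.1(d), and again $h(\psi,\chi)=0$.

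Thus $E/K_1$ is totally isotropic in a nondegenerate Hermitian space of dimension $n-\kappa$. ∎

### 3.2. Reduction to two cases

Assume from now on, for a contradiction, that $n\le7$ and $\kappa\ge2$. Lemma 3.2 gives
$$\dim E-\kappa\le2 .\tag{3.1}$$
This is our only use of the bound $n\le7$.

For $m\ge2$, put
$$\varepsilon_m=\dim(K_1+\dots+K_m)-\dim(K_1+\dots+K_{m-1}).$$
By symmetry, each $K_j$ meets the sum of any $m-1$ of the others in dimension $\kappa-\varepsilon_m$. Hence $\varepsilon_2\ge\varepsilon_3\ge\cdots$. By Lemma 3.1(b), $\varepsilon_m\ge1$ whenever $K_1+\dots+K_{m-1}\ne\mathbb V$. In particular $\varepsilon_2\ge1$, since $K_1\ne\mathbb V$ by Lemma 3.1(c).

If $\varepsilon_2=\varepsilon_3$, then $K_1\cap K_2=K_1\cap(K_2+K_j)=K_1\cap K_j$ for all $j\ge3$. Lemma 3.1(c) therefore gives
$$\varepsilon_2=\varepsilon_3\ \Longrightarrow\ K_1\cap K_2=0\ \text{ and }\ \varepsilon_2=\kappa .\tag{3.2}$$

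Lemma 3.2 also gives $n\ge\kappa+2\varepsilon_2$. So $K_1+K_2\ne\mathbb V$, and $\varepsilon_3\ge1$. If $\varepsilon_2=1$, then (3.2) contradicts $\kappa\ge2$. By (3.1) we conclude that
$$\varepsilon_2=2,\qquad E=K_1+K_2,\qquad n\ge\kappa+4,\qquad\varepsilon_3\in\{1,2\}.\tag{3.3}$$

### 3.3. The case $\varepsilon_3=1$

Here $\dim(K_1+K_2+K_3)=\kappa+3<n$, so $\varepsilon_4=1$. For distinct indices $j,a,b,c$ we get
$$K_j\cap(K_a+K_b)=K_j\cap(K_a+K_b+K_c).$$
Thus $H_j=K_j\cap(K_a+K_b)$ is a hyperplane in $K_j$ that does not depend on $a$ and $b$.

Let $\mathbb U=\sum_jH_j$. By Lemma 3.1(a), $\mathbb U=U\otimes\mathbb D$ for some $U\subset V$. Every $H_j$ lies in $K_1+K_2$, so $\mathbb U$ has codimension at least two. By Lemma 3.1(b), any two of the $p_j$ are independent modulo $\mathbb U$. It follows that
$$K_j=H_j\oplus p_j\mathbb D,\qquad K_j\cap\mathbb U=H_j,\qquad K_1+K_2=\mathbb U\oplus p_1\mathbb D\oplus p_2\mathbb D .$$
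Hence $\dim\mathbb U=\kappa$, each $H_j$ is a hyperplane in $\mathbb U$, and each $p_j\mathbb U$ is one-dimensional.

The $H_j$ are distinct, since otherwise symmetry would make them all equal to their sum $\mathbb U$. So $p_jH_1\ne0$ for $j\ne1$. Lemma 3.1(d) gives $p_jH_1\subset p_1\mathbb U$. Therefore $p_j\mathbb U=p_1\mathbb U$ for all $j$.

Take $0\ne v\in U$. Then $vp_j\in p_1\mathbb U$ for all $j$, and the $p_j$ span $\mathbb V$. Thus $(vV)\otimes\mathbb D=v\mathbb V$ has dimension at most one. This contradicts Lemma 2.1.

### 3.4. The case $\varepsilon_3=2$

By (3.2), $\kappa=2$ and the sum $K_1+K_2+K_3$ is direct.

Let $p,p'\in P$ be nonzero and involve disjoint sets of indices. The substitution principle, (3.2) and (3.3) give
$$K(p+p')\subset K(p)\oplus K(p').$$
The projection $K(p+p')\to K(p)$ has kernel $K(p)\cap K(p')=0$, so it is bijective. In other words:

> For each $\psi\in K(p)$ there is a unique $\psi'\in K(p')$ with $p'\psi+p\psi'=0$.

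Choose $\psi\in K_3$ with coordinates in $D_{\{3\}}$ such that $\psi\notin p_3\mathbb D$. Let $\psi_1\in K_1$, $\psi_2\in K_2$ and $\psi'\in K(p_1+p_2)$ be the corresponding vectors. Their defining equations show that $\psi'-\psi_1-\psi_2$ lies in $K_3\cap(K_1+K_2)=0$. Hence $(p_1+p_2)(\psi_1+\psi_2)=0$, that is,
$$p_1\psi_2+p_2\psi_1=0 .\tag{3.4}$$

The vector $\psi_1$ is the unique solution of a linear system over $D_{\{1,3\}}$. So its coordinates lie in $D_{\{1,3\}}$, and the transposition $(1\,2)$ carries it to $\psi_2$. We now separate the variables in (3.4).

Put $k'=k(t_1^{(3)},\dots,t_n^{(3)})$. For $j=1,2$, let $B_j$ be the Clifford algebra on the $\xi_a^{(j)}$ over $k'(t_1^{(j)},\dots,t_n^{(j)})$. Expand
$$\psi_j=\sum_\mu\chi_{j,\mu}\,\mu,\qquad\chi_{j,\mu}\in V\otimes B_j,$$
where $\mu$ runs over the ordered squarefree monomials in the $\xi_a^{(3)}$. Fix $\mu$ and write $\chi_j=\chi_{j,\mu}$. Let $\sigma$ be the automorphism of $B_1$ that negates the $\xi_a^{(1)}$. The coefficient of $\mu$ in (3.4) is
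$$p_1\chi_2+\sigma(\chi_1)\,p_2=0 .\tag{3.5}$$

By the monomial bases, multiplication $B_1\otimes_{k'}B_2\to\mathbb D$ is injective. So we may read (3.5) in $R_2\otimes_kB_1\otimes_{k'}B_2$. Apply a $k'$-linear functional on $B_2$ that sends $\xi_b^{(2)}$ to $\delta_{ab}$. This gives
$$v_a\,\sigma(\chi_1)\in R_2\otimes\Lambda\quad\text{for all }a,\qquad\text{where }\Lambda=\sum_bk'\xi_b^{(1)} .$$
The image of $\sigma(\chi_1)$ in $V\otimes(B_1/\Lambda)$ is thus annihilated by $V$, so it is zero. Hence there is $\theta\in\operatorname{End}_{k'}(V\otimes k')$ with
$$\chi_j=\sum_a\theta(v_a)\,\xi_a^{(j)}\qquad(j=1,2).$$
The same $\theta$ works for both $j$, because $(1\,2)$ fixes $k'$ and $\mu$. Equation (3.5) now reads
$$\sum_{a,b}\bigl(v_a\theta(v_b)-\theta(v_a)v_b\bigr)\,\xi_a^{(1)}\xi_b^{(2)}=0 .$$
By Lemma 2.1, applied to $R\otimes k'$, the map $\theta$ is a scalar.

This holds for every $\mu$, so $\psi_1=p_1d$ for some $d\in\mathbb D$. Then
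$$p_1(\psi-p_3d)=p_1\psi+p_3\psi_1=0 .$$
So $\psi-p_3d\in K_1\cap K_3=0$, contrary to the choice of $\psi$.

Both cases are impossible. Hence $\kappa=1$, and Theorem A follows from Proposition 2.3. ∎

## 4. Generic zero products for a smooth cubic

From now on, $k$ is algebraically closed of characteristic zero. Let $f$ be a cubic form on an $n$-dimensional space $V$, where $n\ge1$, and let $F$ be its symmetric trilinear form. Write
$$xy=F(x,y,-)\in V^*,\qquad\operatorname{Ann}(x)=\{v\in V:xv=0\}.$$
Up to normalization, this is the product $(R_f)_1\times(R_f)_1\to(R_f)_2$, and $v\mapsto xv$ is the Hessian matrix of $f$ at $x$. For subspaces $U$ and $W$, write $UW$ for the span of their products.

Call $x$ and $y$ *orthogonal* if $xy=0$. The form $f$ is a direct sum exactly when $V=U\oplus W$ with $U,W\ne0$ and $UW=0$. Otherwise we call $f$ *indecomposable*.

We assume that $f$ is smooth, which means that $x^2\ne0$ for all $x\ne0$. This has three elementary consequences.

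**(S1)** Pairwise orthogonal nonzero vectors are linearly independent. If $UW=0$, then $U\cap W=0$.

**(S2)** Let $K$ be a subspace of dimension $\ell$. The squaring map $K\to K^2$ is finite, so $\dim K^2\ge\ell$. By Bézout's theorem its fibres have at most $2^\ell$ points. Applying this to hyperplanes of $K$, we see that a fibre with more than $2^{\ell-1}$ points spans $K$. If $\dim K^2=\ell$, the map is surjective, flat of degree $2^\ell$, and generically étale.

**(S3)** Say that a line $\langle b\rangle$ *splits off* $V$ if $\dim bV=1$, so that $V=\langle b\rangle\oplus\operatorname{Ann}(b)$. Let $V=\bigoplus V_\alpha$ be an orthogonal decomposition into indecomposable summands. Then the lines that split off are exactly the one-dimensional $V_\alpha$. Indeed, $\dim bV=\sum_\alpha\dim b_\alpha V_\alpha$, so such a line lies in one summand and splits off that summand.

We use generic points in Weil's sense. Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $k$, and take all vectors and subspaces over $\Omega$. Smoothness and indecomposability are unchanged by this extension.

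The *locus* $\operatorname{loc}(z)$ of a point $z$ is its Zariski closure over $k$. Its dimension is $\operatorname{trdeg}_kk(z)$. If a subspace $K$ is defined over a field $k'$, then $y\in K$ is *generic in $K$ over $k'$* when $\operatorname{trdeg}_{k'}k'(y)=\dim K$.

Let $\Gamma=\{(x,y)\in V\times V:xy=0\}$. Its equation is $(x+y)^2=(x-y)^2$. So the map $\Gamma\to V$, $(x,y)\mapsto x+y$, is finite, and $\dim\Gamma=n$. Call $(x,y)\in\Gamma$ a *generic pair* if $\operatorname{trdeg}_kk(x,y)=n$. Equivalently, $x+y$ is generic in $V$ over $k$.

**Lemma 4.1.** *Let $(x,y)$ be a generic pair. Put $K=\operatorname{Ann}(x)$, $\ell=\dim K$ and $X=\operatorname{loc}(x)$.*

(a) *The vector $y$ is generic in $K$ over $k(x)$, and $X$ is a cone of dimension $n-\ell$.*

(b) *$\dim K^2=\ell$, and $T_xX=(K^2)^\perp$.*

(c) *$\operatorname{Ann}(x)\cdot\operatorname{Ann}(y)=0$.*

(d) *If $f$ is indecomposable and $x\ne0$, then $X$ spans $V$.*

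*Proof.* (a) Take $y'$ generic in $K$ over $k(x)$. Since $(x,y')\in\Gamma$, we have $\dim X+\ell\le n$. On the other hand,
$$n=\dim X+\operatorname{trdeg}_{k(x)}k(x,y)\le\dim X+\ell .$$
So equality holds. The locus of $(x,y)$ is a component of $\Gamma$, hence is stable under scaling. Thus $X$ is a cone.

(b) Near $x$, the spaces $\operatorname{Ann}(x')$, $x'\in X$, form a vector bundle. Extend $a\in K$ to a local section $a(x')$, and differentiate $x'a(x')=0$ in a direction $v\in T_xX$. This gives $va+xa'=0$ for some $a'$. Evaluating on $b\in K$ gives $F(v,a,b)=0$. Hence $T_xX\subset(K^2)^\perp$, and $\dim K^2\le\ell$. By (S2), equality holds in both.

(c) By (a), (b) and (S2), the vector $y^2$ has $2^\ell$ square roots in $K$, and they span $K$. Every square root of $y^2$ is algebraic over $k(y)$. So $K$ is defined over $\overline{k(y)}$.

By (a) for the pair $(y,x)$, the vector $x$ is generic in $\operatorname{Ann}(y)$ over $\overline{k(y)}$. Since $xK=0$, it follows that $\operatorname{Ann}(y)K=0$.

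(d) Let $W$ be the span of $X$, and let $U=\{v:vW=0\}$. Both are defined over $k$. Let $\xi\in W^\perp\subset V^*$ be $k$-rational. By (b), $\xi\in K^2$, so $\xi=a^2$ for some $a\in K$. The vector $a$ is algebraic over $k$, hence $k$-rational. Since $ax=0$, it annihilates $X$, and so $a\in U$.

Thus $W^\perp$ lies in the image of $U$ under squaring, and $\dim U\ge n-\dim W$. By (S1), $V=U\oplus W$. Since $f$ is indecomposable and $W\ne0$, we get $W=V$. ∎

### Idempotents

Fix $u$ generic in $V$ over $k$. Lemma 4.1(a) for the pair $(u,0)$ shows that $\operatorname{Ann}(u)=0$. In particular, the Hessian is a hypersurface of degree $n$.

Define a commutative product $\circ$ on $V$ and a nondegenerate bilinear form by
$$u\,(a\circ b)=ab,\qquad\langle a,b\rangle=F(u,a,b).$$
The product has unit $u$ and need not be associative. The expression $\langle a\circ b,c\rangle=F(a,b,c)$ is symmetric in $a,b,c$.

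A vector $e$ is idempotent exactly when $e(u-e)=0$. In that case $(u-e,e)$ is a generic pair. Put
$$V(e)=\operatorname{Ann}(u-e)=\{v:e\circ v=v\}.$$
Call $e$ *primitive* if $\dim V(e)=1$.

**Lemma 4.2.** *Let $e$ be an idempotent, and let $K=V(e)$.*

(a) *$K^2=uK$. Hence $K$ is a subalgebra with unit $e$.*

(b) *If $e'\in K$ is idempotent, then $V(e')\subset K$.*

(c) *The idempotent $e$ is a sum of pairwise orthogonal primitive idempotents in $K$.*

(d) *If $e$ is primitive, then $F(e,e,e)\ne0$.*

(e) *Restriction $K^2\to K^*$ is an isomorphism. In particular, $f|_K$ is smooth, and orthogonality for $f|_K$ agrees with orthogonality for $f$.*

*Proof.* (a) We have $uK=eK\subset K^2$. The dimensions agree by Lemma 4.1(b).

(b) We have $u-e\in\operatorname{Ann}(e')$. So Lemma 4.1(c) gives $V(e')(u-e)=0$.

(c) A vector $e'\in K$ is idempotent exactly when $(e-2e')^2=e^2$. So $K$ contains $2^{\dim K}$ idempotents, by Lemma 4.1(a),(b) and (S2). If $\dim K\ge2$, choose one with $e'\ne0,e$. Then $e-e'$ is an idempotent orthogonal to $e'$. By (b) and Lemma 4.1(c), $V(e')$ and $V(e-e')$ are mutually orthogonal proper subspaces of $K$. Now use induction on $\dim K$.

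(d) Suppose $F(e,e,e)=0$. Then $f$ vanishes on $\operatorname{loc}(e)$, so $e^2$ annihilates $T_e\operatorname{loc}(e)$. Put $L=\operatorname{Ann}(e)$. Lemma 4.1(b) gives $e^2\in L^2$. Hence $(L\oplus\Omega e)^2=L^2$ has dimension $\dim L$, which contradicts (S2).

(e) By (a), we must show that the radical $J$ of $\langle\ ,\ \rangle$ on $K$ is zero. The symmetry of $\langle a\circ b,c\rangle$ shows that $J$ is an ideal of $K$.

Suppose $J\ne0$. Then $v\mapsto v\circ v$ defines an endomorphism of $\mathbb P(J)$. Every endomorphism of projective space has a fixed point, so $J$ contains a nonzero idempotent $e'$. By (b), $V(e')=e'\circ V(e')\subset J$. By (c), $J$ then contains a primitive idempotent $a$. But $F(a,a,a)=\langle a,a\rangle=0$, contrary to (d). ∎

## 5. Proof of Theorem B

The main step is the following.

**Theorem 5.1.** *Let $f$ be smooth and indecomposable. Then every idempotent other than $0$ and $u$ is primitive. Equivalently, every generic pair $(x,y)$ with $x,y\ne0$ satisfies $\operatorname{Ann}(x)=\Omega y$ and $\operatorname{Ann}(y)=\Omega x$.*

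We use three standard facts about degrees.

**(D1)** An irreducible nondegenerate projective variety has degree at least its codimension plus one.

**(D2)** (Khovanskii–Teissier inequalities [La, §1.6].) Let $T$ be an irreducible projective variety of dimension $d$. Nef classes $h_1,\dots,h_d$ on $T$ satisfy $(h_1\cdots h_d)^d\ge\prod_ih_i^d$. For nef classes $h,h'$, the sequence $h^ih'^{\,d-i}$ is log-concave and has no zero between two positive terms.

**(D3)** (Segre classes.) With $T$ as above, let $\bigoplus_{i=1}^s\mathcal O(-h_i)$ be a subbundle of $V\otimes\mathcal O_T$, and let $\mathcal P$ be its bundle of lines. If $\pi:\mathcal P\to\mathbb P(V)$ is generically finite onto its image, then
$$\deg\pi\cdot\deg\pi(\mathcal P)=\sum_{\alpha_1+\dots+\alpha_s=d}h_1^{\alpha_1}\cdots h_s^{\alpha_s}.$$

*Proof of Theorem 5.1.* We use induction on $n$, simultaneously for all algebraically closed ground fields of characteristic zero. The case $n=1$ is vacuous.

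Suppose the assertion fails. Apply Lemma 4.2(c) to a nonprimitive idempotent $e\ne0,u$ and to $u-e$. Using Lemma 4.1(c), we obtain
$$u=a_1+\dots+a_m,\qquad m\ge3,$$
with the $a_i$ pairwise orthogonal primitive idempotents. For $I\subset[m]=\{1,\dots,m\}$, put $V_I=V(\sum_{i\in I}a_i)$. By Lemma 4.1(c), the annihilator of $V_I$ is $V_{[m]\setminus I}$. Call a pair $\{i,j\}$ an *edge* if $\dim V_{\{i,j\}}\ge3$.

**Step 1.** *For each proper subset $I\subset[m]$, the edges contained in $I$ are disjoint. Moreover, $V_I$ is the orthogonal direct sum of the following indecomposable summands: the spaces $V_{\{i,j\}}$ for these edges, and the lines $\Omega a_i$ for the remaining $i\in I$.*

Put $e=\sum_{i\in I}a_i$ and $k'=\overline{k(u-e)}$. The space $V_I$ is defined over $k'$ and has dimension less than $n$. The form $f|_{V_I}$ is smooth, and $e$ is generic in $V_I$ over $k'$.

Decompose $V_I=\bigoplus K_\alpha$ into orthogonal indecomposable summands over $k'$, and write $e=\sum e_\alpha$. Each $e_\alpha$ is generic in $K_\alpha$ over $k'$. The algebra $V_I$ is the product of the algebras attached to the pairs $(f|_{K_\alpha},e_\alpha)$. By Lemma 4.2(b), the space $V(e')$ of an idempotent $e'\in V_I$ can be computed in this product.

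Being primitive, each $a_i$ with $i\in I$ lies in a single $K_\alpha$. Those that lie in $K_\alpha$ sum to $e_\alpha$. There are at most two of them, since otherwise the sum of two would contradict the induction hypothesis for $K_\alpha$.

If there is one, then $K_\alpha=\Omega a_i$. If there are two, then $K_\alpha=V_{\{i,j\}}$, and indecomposability forces $\dim K_\alpha\ge3$. Finally, if $a_i$ and $a_j$ lie in different summands, then $V_{\{i,j\}}=\Omega a_i\oplus\Omega a_j$. This proves Step 1.

**Step 2.** *Distinct edges are disjoint.*

For $m\ge4$ this follows from Step 1. Let $m=3$, and suppose that $\{1,2\}$ is an edge. Put $K=V_{\{1,2\}}$, $\ell=\dim K\ge3$ and $k'=\overline{k(a_3)}$. Then $(a_1,a_2)$ is a generic pair for $f|_K$ over $k'$, with $\operatorname{Ann}_K(a_1)=\Omega a_2$ and $\operatorname{Ann}_K(a_2)=\Omega a_1$. The $k'$-locus $\Delta\subset K^2$ of $a_1^2$ therefore has dimension $\ell-1$.

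We count the square roots of $a_1^2$ in $K$. Let $b$ be one at which the squaring map is ramified, so that $\dim bK\le\ell-1$. The $k'$-locus of $b$ maps finitely onto $\Delta$. In characteristic zero this map is étale at the generic point $b$. Hence $T_{a_1^2}\Delta\subset bK$, and equality holds by dimension.

The same applies to $a_1$, so $bK=a_1K$. Taking annihilators in $K$ gives $\operatorname{Ann}_K(b)=\Omega a_2$. Thus $b\in\Omega a_1$, and $b=\pm a_1$.

At $\pm a_1$ the fibre has tangent space $\Omega a_2$. If its length there were at least three, we could solve
$$(a_1+\epsilon a_2+\epsilon^2v)^2\equiv a_1^2\pmod{\epsilon^3}.$$
This would give $a_2^2=-2a_1v$ and hence $F(a_2,a_2,a_2)=0$, contrary to Lemma 4.2(d). So both lengths are two.

The fibre therefore has $2^\ell-2>2^{\ell-1}$ points, and by (S2) they span $K$. They are algebraic over $k(a_1)$, so $K$ is defined over $\overline{k(a_1)}$. So are the lines $\Omega a_3=\operatorname{Ann}(K)$ and $\Omega a_2=\operatorname{Ann}_K(a_1)$. It follows that
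$$n=\operatorname{trdeg}_kk(u)\le\operatorname{trdeg}_kk(a_1)+2 .$$
By Lemma 4.1(a), $\dim V_{\{2,3\}}=\dim\operatorname{Ann}(a_1)\le2$. Thus $\{2,3\}$ is not an edge, and by symmetry neither is $\{1,3\}$.

**Step 3: two degree bounds.** For a nonzero idempotent $e$, let $Y_e\subset\mathbb P(V)$ be the locus of $[e]$. Lemma 4.1(a),(d) and (D1) give
$$\operatorname{codim}Y_e=\dim\operatorname{Ann}(e),\qquad\deg Y_e\ge\dim\operatorname{Ann}(e)+1 .\tag{5.1}$$

For any numbering of the $a_i$, put $x=u-a_1$ and $H=Y_x$. Since $\operatorname{Ann}(x)=\Omega a_1$, the variety $H$ is a component of the Hessian. Hence
$$\deg H\le n .\tag{5.2}$$
Moreover, $[a_1]$ is rational over $k([x])$, and $x$ is generic in $\operatorname{Ann}(a_1)$ over $k([a_1])$. So $k([x])$ is purely transcendental over $k([a_1])$. We now contradict (5.2).

**Step 4: there are no edges.** By Step 1, $\operatorname{Ann}(a_i)=\bigoplus_{j\ne i}\Omega a_j$. Put $d=n-m$. Then $d\ge1$, because $f$ is indecomposable. By (5.1), each $Y_{a_i}$ has dimension $d$ and degree at least $m$.

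Let $T\subset\mathbb P(V)^m$ be the locus of $([a_1],\dots,[a_m])$, with hyperplane classes $h_1,\dots,h_m$. By (S3), the lines $\Omega a_j$ with $j\ne i$ are the only lines that split off $\operatorname{Ann}(a_i)$. So they are algebraic over $k([a_i])$. Thus $T\to Y_{a_i}$ is generically finite, say of degree $g_i$.

Number the $a_i$ so that $g_1$ is minimal. Then $h_i^d=g_i\deg Y_{a_i}\ge g_1m$ for all $i$. By (D2), every monomial of degree $d$ in the $h_i$ is at least $g_1m$.

By (S1), $\bigoplus_{i\ge2}\mathcal O(-h_i)$ is a subbundle of $V\otimes\mathcal O_T$. Its bundle of lines has generic point $([a_1],\dots,[a_m],[x])$. It maps onto $H$ with degree $g_1$, because $k([x])$ is purely transcendental over $k([a_1])$. Since $m\ge3$, the sum in (D3) has at least $d+1$ terms. Therefore
$$\deg H\ge(d+1)m>d+m=n,$$
which contradicts (5.2).

**Step 5: there is an edge.** Number the $a_i$ so that $\{1,2\}$ is an edge. Put
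$$z=a_3+\dots+a_m,\quad L=V(z),\quad\lambda=\dim L,\quad\ell=\dim V_{\{1,2\}},\quad d=n-\ell-\lambda .$$
Again $d\ge1$, because $f$ is indecomposable. Steps 1 and 2 give
$$\operatorname{Ann}(a_1)=\Omega a_2\oplus L,\qquad\operatorname{Ann}(a_2)=\Omega a_1\oplus L,\qquad\operatorname{Ann}(z)=V_{\{1,2\}} .$$

We claim that $\Omega a_2$ and $L$ are defined over $k([a_1])$. By (S3), the lines that split off $\operatorname{Ann}(a_1)$ are $\Omega a_2$ and the $\Omega a_j$ with $j$ on no edge. For such a line $\Omega a_j$, its annihilator inside $\operatorname{Ann}(a_1)$ is $V_{[m]\setminus\{1,j\}}$. The annihilator of that space in $V$ is $V_{\{1,j\}}$, which has dimension at least three only for $j=2$. So every automorphism of $\Omega$ over $k([a_1])$ preserves $\Omega a_2$ and $L$. This proves the claim.

Since $x=a_2+z$, the points $[a_2]$ and $[z]$ are rational over $k([x])$. Let $T\subset\mathbb P(V)^2$ be the locus of $([a_2],[z])$, with hyperplane classes $h,h'$. Let $\mathcal P$ be the bundle of lines in $\mathcal O(-h)\oplus\mathcal O(-h')$, which is a subbundle of $V\otimes\mathcal O_T$ by (S1).

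The vector $x$ is generic in $\Omega a_2\oplus L$ over $k([a_1])$. So $([a_2],[z],[x])$ is a generic point of $\mathcal P$. Hence $\mathcal P\to H$ is birational, and $\dim T=n-3$. By (D3),
$$\deg H=\sum_i\delta_i,\qquad\delta_i=h^ih'^{\,n-3-i}.$$

The projections of $T$ are $Y_{a_2}$, of dimension $n-2-\lambda$, and $Y_z$, of dimension $n-1-\ell$. The projection formula and (5.1) give
$$\delta_{n-2-\lambda}\ge\deg Y_{a_2}\ge\lambda+2,\qquad\delta_{\ell-2}\ge\deg Y_z\ge\ell+1 .$$
These two indices differ by $d\ge1$. By (D2), the $d-1$ terms between them are positive integers. Therefore
$$\deg H\ge(\lambda+2)+(\ell+1)+(d-1)=n+2,$$
which again contradicts (5.2). ∎

*Proof of Theorem B.*

(1)⇒(2). Let $x\ne0$ satisfy $\ell=\dim\operatorname{Ann}(x)\ge2$, and choose $y$ generic in $\operatorname{Ann}(x)$ over $k(x)$. By Theorem 5.1, $(x,y)$ is not a generic pair. Hence $\operatorname{trdeg}_kk(x)+\ell\le n-1$. So the locus where the Hessian matrix has corank at least two has codimension at least three in $\mathbb P(V)$.

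At a point where the Hessian matrix has one-dimensional kernel $\langle y\rangle$, its adjugate is a nonzero multiple of $y\otimes y$. The differential of its determinant is then a nonzero multiple of $y^2\ne0$. So the Hessian is smooth there, as observed in [BFP1].

The Hessian is therefore a hypersurface that is regular in codimension one, and it is normal by Serre's criterion. It is connected because $n\ge3$, and hence irreducible.

(2)⇒(1). The Hessian determinant of a direct sum is the product of those of its summands.

(1)⇒(3). There are $2^n>2$ idempotents, so Theorem 5.1 gives such a pair $(x,y)$ over $\Omega$. The conditions in (3) define a locally closed set over $k$. By the Nullstellensatz, this set has a $k$-point.

(3)⇒(4). This is the criterion of Conca, Rossi and Valla: under (3), $R_f$ has a Koszul filtration and is therefore Koszul. See [CRV] or [Co, Theorem 3.2(1)].

(4)⇒(5). Koszul algebras are quadratic.

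(5)⇒(1). If $V=U\oplus W$ with $UW=0$, then the projection onto $U$ satisfies the hypothesis of Lemma 2.1. It is therefore a scalar, so $U=0$ or $W=0$. ∎
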